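\documentclass[aps,showpacs,floatfix,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\F}{{\cal F}}

\begin{document}
\title{Sum rule and localization threshold in fractal and multifractal media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Whether a wave can cross a medium that is rough on all scales is a basic question in seismology, acoustics and optics. Simulations in one dimension have suggested a universal answer: it can if the box dimension of the medium is $D\le 3/2$. We prove this threshold for fractional Brownian media and show that it fails for multifractal ones. Transport is controlled instead by the sum $Q_2$ of the squared increments of the stiffness. For every profile of weak contrast, random or not and of any length, a fixed frequency average of $-\ln T$, with $T$ the transmission, equals $Q_2$ up to a relative error of the order of the contrast. At fixed frequency we obtain the exact leading asymptotics of $\la\ln T\ra$ for fractional Brownian motion and for multifractal random walks of intermittency $\lambda^2$, and we prove that $\ln T$ is self-averaging along the profile in the localized phase. The transition is at $D_c=(3-\lambda^2)/2$. For deterministic cascades the threshold can be arbitrarily close to $1$.
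\end{abstract}
\pacs{05.45.Df, 73.20.Fz, 46.40.Cd, 46.65.+g}
\maketitle

Multiple scattering can halt a wave even when nothing absorbs it \cite{anderson}. The effect is strongest in one dimension (1d), so it matters wherever waves meet fine layering, as in sedimentary rocks \cite{oda} or optical coatings. Many natural media are fractal or multifractal \cite{lovejoy}, and multifractal structures have been proposed as a means to enhance localization \cite{chen}. One would like to read off from the geometry of such a medium whether it transmits.

Garc\'{\i}a-Garc\'{\i}a and Cuevas \cite{gc} addressed this question for a 1d chain of $L$ sites whose stiffness has fluctuations of fixed overall size. From numerical level statistics they concluded that waves propagate when the box dimension of the profile is $D\le3/2$, for fractals and multifractals alike. For monofractal potentials the same threshold appears in other simulations \cite{moura,yamada}. It is explained by a scaling argument that gives a localization length $\xi\propto L^{2H}$, with $H=2-D$ the Hurst exponent \cite{russ,pires}. Reference \cite{pires} also singled out the mean square jump between neighbors as the relevant disorder strength, on numerical and perturbative grounds. We know of no proof for these media. They change with $L$, so the theory of stationary potentials \cite{kotani} does not apply.

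Rigorous results exist for related problems. Weak independent disorder is understood at its critical scaling \cite{kvv}, and so are pulse fronts in media with long-range correlations \cite{marty}. Square-summable increments preserve the absolutely continuous spectrum \cite{denisov,last}, a fact that rests on a one-sided bound on attenuation. Two-sided relations, integrated over the whole spectrum, are known for layers of equal travel time (Szeg\H{o}'s theorem \cite{simon}), for square-summable perturbations of a uniform lattice \cite{ks} and for continuous strings \cite{bd}.

Here we determine the attenuation of the chain of Ref.~\cite{gc} and identify the exponent that decides whether it transmits.

The deciding quantity is the second moment of the increments, whereas $D$ measures the first. We show this in two ways. Theorem 1 evaluates $\ln T$ in any smooth frequency window for an arbitrary profile, with an error bound that survives deep in the localized regime. Theorem 2 gives $\ln T$ at a single frequency for a family of random walks. Together they establish $D_c=3/2$ for the monofractals of Ref.~\cite{gc} (for the Weierstrass curve, on frequency average), and they disprove its extension to multifractals.

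{\it Model and transmission.-}
In units in which the reference stiffness is one, the wave equation is
\begin{equation}
\rho_n(\psi_{n+1}-\psi_n)-\rho_{n-1}(\psi_n-\psi_{n-1})+\omega^2\psi_n=0 .
\label{wave}
\end{equation}
The sample $\rho_0,\dots,\rho_L$ is continued by its end values on both sides. We assume $|\rho_n-1|\le\kappa<1$ and work in the pass band $\omega^2<4(1-\kappa)$. Let $T(\omega)$ be the fraction of the incident energy that is transmitted, and put
\[
\Lambda=-\ln T,\quad \Delta_n=\rho_{n+1}-\rho_n,\quad Q_q=\sum_n|\Delta_n|^q .
\]
By localization we mean $T\to0$ as $L\to\infty$. The letters $C,c$ denote positive constants independent of $L$ and of the realization, and $A\asymp B$ means $cB\le A\le CB$.

Each bond has a wave number and an impedance,
\[
k_n=2\arcsin\frac{\omega}{2\sqrt{\rho_n}},\qquad Z_n=\sqrt{\rho_n-\omega^2/4}.
\]
By Eq.~(\ref{wave}) there is a sequence $P_n$ with
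\begin{equation}
P_n+\frac{i\omega}{2}\psi_n=\frac{\rho_n(\psi_{n+1}-\psi_n)}{i\omega}
=P_{n+1}-\frac{i\omega}{2}\psi_{n+1}.
\label{half}
\end{equation}
The amplitudes $A_n^\pm=(Z_n^{1/2}\psi_n\pm Z_n^{-1/2}P_n)/2$ then obey
\[
A^\pm_{n+1}=e^{\pm ik_n}A_n^\pm\cosh\epsilon_n+e^{\mp ik_n}A_n^\mp\sinh\epsilon_n ,
\]
where
\[
\epsilon_n=\frac12\ln\frac{Z_{n+1}}{Z_n}=\frac{\Delta_n}{4\rho_n-\omega^2}+O(\Delta_n^2).
\]
For a wave incident from the right we take $A_0^+=0$ and $A_0^-=1$. Then $|A_n^-|^2-|A_n^+|^2=1$ and $T=|A_L^-|^{-2}$. Define $u_n=e^{2ik_n}$, $s_n=u_nA_n^+/A_n^-$ and $G_n=\cosh\epsilon_n+s_n\sinh\epsilon_n$. We obtain the exact relations
\begin{align}
&\Lambda=\re F,\qquad F=2\sum_{n=0}^{L-1}\ln G_n,\label{F}\\
&s_{n+1}=u_{n+1}\Big[s_n+(1-s_n^2)\frac{\sinh\epsilon_n}{G_n}\Big],\label{ric}
\end{align}
with $s_0=0$ and $|s_L|^2=1-T$.

{\it Arbitrary profiles.-}
Second-order perturbation theory with the local wave number suggests the approximation
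\[
\Lambda_B=\sum_n\frac{\Delta_n}{(4\rho_n-\omega^2)^2}
\Big[\Delta_n+2\sum_{j\ge1}\Delta_{n-j}\cos 2jk_n\Big].
\]
This is a local form of the formulas of Refs.~\cite{oda,ik}. Its accuracy for pulses observed over a finite time was studied in Ref.~\cite{bb}. For a given sample and frequency it need not be accurate once multiple scattering is strong. We show that it is accurate after any smooth frequency average.

To state the result we fix a smooth even function $\chi\ge0$ that is positive exactly on $|k|<2\pi/3$ and satisfies $\chi(k)+\chi(\pi-k)=1$ on $[0,\pi]$. Set
\[
W(\omega)=\frac4\pi(4-\omega^2)^{3/2}\chi\Big(2\arcsin\frac\omega2\Big),\quad
{\cal A}=\int_0^{\sqrt3}W\Lambda\,d\omega .
\]

{\bf Theorem 1.} {\it Let $0<\Omega<2\sqrt{1-\kappa}$ and let $f$ be smooth and supported in $[-\Omega,\Omega]$. For every $L$ and every profile,
\begin{equation}
\Big|\int f\,(\Lambda-\Lambda_B)\,d\omega\Big|\le C\|f\|_{C^4}\,Q_3 ,
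\label{born}
\end{equation}
where $C$ depends only on $\kappa$ and $\Omega$. If $\kappa\le1/5$ then, with absolute constants,
\begin{equation}
|{\cal A}-Q_2|\le C\kappa\,Q_2,\qquad {\cal A}\ge cQ_2-CQ_3 .
\label{sum}
\end{equation}}

For a continuous curve sampled at $L$ points, $Q_3/Q_2\le\max|\Delta_n|\to0$. The error in Eq.~(\ref{born}) is then $o(Q_2)$ even if the contrast is not small.

{\it Proof.} As in Refs.~\cite{denisov,last} we pass to complex frequencies $\omega=x+iy$, with $|x|\le\Omega$ and $0\le y\le1$. In this rectangle $\re Z_n\ge c$. Since $dk_n/d\omega=1/Z_n$, we also have $|u_n|\le e^{-cy}$.

We first bound $s_n$ and $G_n$. By Eq.~(\ref{half}) the ratio $Y_n=-P_n/\psi_n$ satisfies $Y_0=Z_0$ and
\[
Y_{n+1}=-\frac{i\omega}{2}+\Big[-\frac{i\omega}{\rho_n}+\frac{1}{Y_n-i\omega/2}\Big]^{-1}.
\]
Because $\re(-i\omega)=y\ge0$, each operation here preserves the open right half plane. So $Y_n$ is analytic on the rectangle and $\re Y_n>0$. In terms of $Y_n$,
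\[
s_n=\frac{Z_n-Y_{n+1}}{Z_n+Y_{n+1}},\quad
\ln G_n=-\epsilon_n+\int_{Z_n}^{Z_{n+1}}\!\frac{dZ}{Z+Y_{n+1}},
\]
where the integral runs along a segment. Thus $F$ is analytic, $|s_n|\le C$ and $|\ln G_n|\le C|\Delta_n|$. Taylor expansion of Eqs.~(\ref{F}) and (\ref{ric}) gives
\begin{align}
2\ln G_n&=\epsilon_n^2+2\epsilon_ns_n-\epsilon_n^2s_n^2+O(|\Delta_n|^3),\label{e1}\\
s_{n+1}&=u_{n+1}\big[s_n+\epsilon_n(1-s_n^2)+O(\Delta_n^2)\big].\label{e2}
\end{align}
These hold also when $\Delta_n$ is not small, since all terms are bounded.

Let $y>0$. Equation (\ref{e2}) implies $|s_{n+1}|\le e^{-cy}(|s_n|+C|\Delta_n|)$. Young's inequality then yields $\|s\|_{\ell^3}\le C\|\Delta\|_{\ell^3}/y$. Iterating Eq.~(\ref{e2}),
\[
s_n=\sum_{j\ge1}u_n\cdots u_{n-j+1}\,(\epsilon_{n-j}+e_{n-j}),
\]
with $|e_m|\le C|\Delta_m|(|s_m|+|\Delta_m|)$. We compare this with
\[
s_n^B=(4\rho_n-\omega^2)^{-1}\sum_{j\ge1}u_n^j\Delta_{n-j}.
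\]
The terms $e_m$ contribute at most $C\|\Delta\|_{\ell^3}^2/y^2$ to the $\ell^{3/2}$ norm of $s-s^B$. The remaining difference in the $j$th term is at most
\[
Cje^{-cyj}|\Delta_{n-j}|\sum_{i=1}^{j}|\Delta_{n-i}| .
\]
H\"older's inequality and $\sum_j j^2e^{-cyj}\le C/y^3$ give $\|s-s^B\|_{\ell^{3/2}}\le C\|\Delta\|_{\ell^3}^2/y^3$.

Let $F_B$ be $\Lambda_B$ with $\cos2jk_n$ replaced by $u_n^j$. It is analytic, and $\re F_B=\Lambda_B$ for real $\omega$. Inserting the last estimates in Eq.~(\ref{e1}) we find
\begin{equation}
|F-F_B|\le CQ_3/y^3 .
\label{y3}
\end{equation}
We return to the real axis by a standard device \cite{hormander}. Put
\[
I(y)=\int\sum_{p=0}^3\frac{(iy)^p}{p!}f^{(p)}(x)\,(F-F_B)(x+iy)\,dx .
\]
The Cauchy--Riemann equation and an integration by parts give
\[
I'(y)=-\frac{y^3}{6}\int f^{(4)}(x)\,(F-F_B)(x+iy)\,dx .
\]
By Eq.~(\ref{y3}) both $I(1)$ and $I'(y)$ are $O(\|f\|_{C^4}Q_3)$. Hence so is $I(0)$. For real $f$ its real part is the integral in Eq.~(\ref{born}), and complex $f$ follow by linearity.

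For Eq.~(\ref{sum}) we take $f=W$ and use that $\Lambda$ is even. Changing variable from $\omega$ to $k$ at fixed $\rho$, write $W d\omega/(4\rho-\omega^2)^2=w(\rho,k)dk$. Then
\[
{\cal A}=\sum_{n,m}\phi_{n-m}(\rho_{\max(n,m)})\Delta_n\Delta_m+O(Q_3),
\]
where $\phi_j(\rho)$ are the Fourier coefficients of the smooth, even, $\pi$-periodic function that equals
\[
\Phi(\rho,k)=\tfrac\pi2\,[w(\rho,k)+w(\rho,\pi-k)]
\]
on $[0,\pi]$. Our choice of $W$ makes $\Phi(1,k)=1$. Therefore $|\phi_j(\rho)-\delta_{j0}|\le C\kappa/(1+j^2)$. Together with $Q_3\le2\kappa Q_2$, this proves the first inequality.

Next, $k\le\pi/2$ implies $\omega^2\le2\rho<3$, so $\Phi\ge2c$ for some $c>0$. Let $\alpha_j(\rho)$ be the Fourier coefficients of $\sqrt{\Phi-c}$. They are real, and they and their $\rho$-derivatives decay faster than any power of $j$. We have $\phi_{n-m}=c\,\delta_{nm}+\sum_l\alpha_{l-n}\alpha_{l-m}$. Changing the argument of the $\alpha$'s from $\rho_{\max(n,m)}$ to $\rho_l$ costs $O(Q_3)$, again by H\"older's inequality. Thus
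\[
{\cal A}=cQ_2+\sum_l\Big[\sum_n\alpha_{l-n}(\rho_l)\Delta_n\Big]^2+O(Q_3),
\]
which proves the second inequality. $\square$

It follows that ${\cal A}\asymp Q_2$ for every profile of small enough contrast. The same holds at large $L$ for every continuous profile with $\kappa\le1/5$. Suppose that $Q_q=L^{1-\zeta(q)+o(1)}$. Then
\begin{equation}
{\cal A}=L^{1-\zeta(2)+o(1)} .
\label{crit}
\end{equation}
For $\zeta(2)>1$ the medium becomes transparent, in the sense that $T\to1$ outside a vanishing fraction of the frequencies in $(0,\sqrt3)$. For $\zeta(2)<1$ the averaged attenuation diverges. The threshold is therefore $\zeta(2)=1$.

By contrast, the dimension obtained from the length of the curve, as in Refs.~\cite{gc,higuchi}, is $D=2-\zeta(1)$. The inequality $Q_1^2\le LQ_2$ gives $\zeta(2)\le4-2D$. So $D>3/2$ always forces ${\cal A}$ to diverge, but $D<3/2$ guarantees nothing unless $\zeta(2)=2\zeta(1)$.

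{\it Monofractal profiles.-}
This last equality holds for monofractals. Consider the Weierstrass curve with independent uniform phases $\varphi_l$,
\[
\rho_n=1+\sigma\sum_{l\ge0}\gamma^{-Hl}\cos(\gamma^ln/L+\varphi_l),
\]
with $\gamma>1$, $H=2-D\in(0,1)$ and $\sigma$ such that $\kappa\le1/5$. Its increments are uniformly $O(L^{-H})$. Writing $\la\cdots\ra$ for the ensemble average,
\[
\la Q_2\ra=\sigma^2L\sum_l\gamma^{-2Hl}[1-\cos(\gamma^l/L)]\asymp L^{1-2H}.
\]
Hence $\la{\cal A}\ra\asymp L^{2D-3}$, and the threshold is $D_c=3/2$. Fractional Brownian motion (fBm) is covered, at each frequency, by Theorem 2 below.

{\it Multifractal profiles from a deterministic cascade.-}
Fix an integer $b\ge3$, a number $1/2<t<1$ and $0<\sigma\le1/5$. Start from $\rho_0=1$ and a single increment $\sigma$. In each generation replace every increment $\Delta$ by the $b$ increments
\[
t\Delta,\quad(1-2t)\Delta,\quad t\Delta,\quad0,\ \dots,\ 0 .
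\]
For $b=3$ the limit is Okamoto's function \cite{okamoto}. After $\nu$ generations $L=b^\nu$, $\max|\Delta_n|=\sigma t^\nu$ and
\[
Q_1=\sigma(4t-1)^\nu,\qquad Q_2=\sigma^2(6t^2-4t+1)^\nu .
\]
Between two sample points the limiting curve stays between its end values. The number of boxes of side $1/L$ that cover it is therefore $\asymp L+LQ_1$, and $D=1+\log_b(4t-1)$. By Theorem 1, ${\cal A}$ vanishes for $t<2/3$ and diverges for $t>2/3$. This gives
\begin{equation}
D_c=1+\log_b(5/3),
\end{equation}
which is $1.46\ldots$ for $b=3$ and tends to $1$ as $b\to\infty$.

Any $D\in(1,3/2)$ satisfies $5/3<b^{D-1}<3$ for some $b\ge3$. Each such $D$ is thus shared by a transparent Weierstrass medium and a cascade with divergent ${\cal A}$. No criterion based on $D$ alone can be universal.

{\it Multifractal profiles from a random walk.-}
A divergent average could in principle come from a few narrow gaps. We now prove localization at a prescribed frequency. Let $g_n,g_n'$, $n\in\mathbb Z$, be independent standard Gaussian variables and define
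\begin{gather*}
r_n=\lambda\sum_{l=1}^{L}l^{-1/2}g'_{n-l},\qquad
v_n=\sigma L^{-H}e^{r_n-\la r^2\ra},\\
w_n=v_ng_n,\qquad \delta_n=\eta_{n+1}-\eta_n=\sum_{j\ge0}c_jw_{n-j},
\end{gather*}
with $\eta_0=0$ and $c(z)=\sum_jc_jz^j=(1-z)^{1/2-H}$. We write $S(q)=|c(e^{iq})|^2$. Comparing the sum with an integral gives, for $d\ge0$,
\begin{equation}
\la r_nr_{n+d}\ra=\lambda^2\ln\max\Big(1,\frac{L}{1+d}\Big)+O(1).
\label{cov}
\end{equation}
For $H=1/2$ this is the multifractal random walk \cite{mrw} used in Ref.~\cite{gc}, with integral scale $L$, up to the bounded term in Eq.~(\ref{cov}). For other $H$ we integrate the noise fractionally after the modulation, as in Ref.~\cite{sl}, while Ref.~\cite{gc} does so before. To keep the stiffness positive we set
\[
\rho_n=R(\eta_n),\qquad R(\eta)=1+\kappa\tanh(\eta/\kappa).
\]

When $\lambda=0$ we also allow exact fBm, $\eta_n=\sigma B_H(n/L)$. In that case
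\[
S(q)=2\sin(\pi H)\Gamma(2H+1)\sum_{l\in\mathbb Z}\frac{1-\cos q}{|q+2\pi l|^{2H+1}},
\]
and $c(z)$ is the outer function with $|c(e^{iq})|^2=S(q)$. In both cases $\sum c_j^2<\infty$. Also, $c(z)$ continues analytically across the unit circle except at $z=1$, because $\ln S$ is real analytic on $(0,2\pi)$.

{\bf Theorem 2.} {\it Let $0<H<1$, $\lambda^2<\min(1/4,H/2)$ and $\sigma>0$. Fix $0<\omega<2\sqrt{1-\kappa}$ with $|\omega^2-2|>2\kappa$. Put $N=L^{1-2H}$, $a(\eta)=R'(\eta)/[4R(\eta)-\omega^2]$ and
\begin{equation}
\tau=\sum_{n=0}^{L-1}a(\eta_n)^2\,S(2k_n)\,v_n^2 .
\label{tau}
\end{equation}
As $L\to\infty$, $\la\Lambda\ra=[1+o(1)]\la\tau\ra\asymp N$. Moreover:

(i) if $H>1/2$, then $T\to1$ in probability;

(ii) if $H=1/2$, then $T$ tends neither to $0$ nor to $1$;

(iii) if $H<1/2$, then $\Lambda/\tau\to1$ in probability, and both $\tau/N$ and $N/\tau$ are bounded in probability.}

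In case (iii) the length $\xi=2L/\Lambda$ is of order $L^{2H}$. This proves the scaling law of Refs.~\cite{russ,pires} for the present chain and supplies its prefactor. For fBm, Eq.~(\ref{tau}) is a Riemann sum, and for $H<1/2$ we obtain in distribution
\begin{equation}
\frac{-\ln T}{L^{2D-3}}\to\sigma^2\int_0^1\frac{R'^2\,S(2k)}{(4R-\omega^2)^2}\,dx ,
\end{equation}
where $R$, $R'$ and $k$ are evaluated at $\eta=\sigma B_H(x)$. The limit depends on the sample only through its macroscopic profile. No expansion in $\sigma$ is involved.

For $H\le1/2$ we show after the proof that, for $1\le\ell\le L$,
\begin{equation}
\la|\eta_n-\eta_{n-\ell}|\ra\asymp(\ell/L)^{H+\lambda^2/2}.
\label{hig}
\end{equation}
The method of Refs.~\cite{gc,higuchi} therefore assigns to the walk the dimension $D=2-H-\lambda^2/2$, on all scales. The transition lies at
\begin{equation}
D_c=(3-\lambda^2)/2 .
\end{equation}
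For the value $\lambda^2=0.1$ of Ref.~\cite{gc}, the walks with $0.45<H<0.5$ have $D<3/2$ and yet are localized. The map $R$ is Lipschitz, so it cannot raise the dimension.

{\it Proof.} We follow the scheme of weak-disorder expansions \cite{pf} and use a martingale decomposition of the kind introduced in Refs.~\cite{gordin,ps}. The additional difficulties are that the wave number wanders with $\eta_n$ and that $v_n$ is intermittent.

{\it Step 1: negligible terms.} Let $\F_n$ be the $\sigma$-field generated by $g_m,g'_m$ with $m<n$. It determines $v_n$, $\eta_n$ and $s_n$. Write $\|X\|_q=\la|X|^q\ra^{1/q}$, and call $X$ negligible if $\|X\|_1=o(N)$. We have
\[
\la v^2\ra=\sigma^2N/L,\qquad \mu\equiv\|v\|_3\asymp L^{-H+\lambda^2/2}.
\]
Conditioning on $g'$ and using Minkowski's inequality, for any $\beta\in\ell^2$ and $q=2,3$,
\begin{equation}
\Big\|\sum_j\beta_jw_{n-j}\Big\|_q\le C\|\beta\|_{\ell^2}\|v\|_q .
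\label{filt}
\end{equation}
Two kinds of sums of at most $L$ terms are negligible. A {\it cubic} sum has terms with $\|\cdot\|_1\le C\mu^3$, and $L\mu^3=o(N)$ because $H>3\lambda^2/2$. A {\it quadratic martingale} has differences $\xi_n$ with $\|\xi_n\|_{3/2}\le C\mu^2$. The inequality $\la|\sum\xi_n|^{3/2}\ra\le C\sum\la|\xi_n|^{3/2}\ra$ \cite{vbe} bounds its norm by $CL^{2/3}\mu^2$. This is $o(N)$ because $\lambda^2<1/3$.

{\it Step 2: decomposition of $\Lambda$.} The condition on $\omega$ confines $u_n$ to a closed arc $\cal U$ that avoids $\pm1$. Define
\[
\frac{c(z)-c(u)}{z-u}=\sum_{j\ge0}\beta_j(u)z^j,\quad
U_n(u)=\sum_{j\ge0}\beta_j(u)w_{n-j}.
\]
For $u$ in a complex neighborhood of $\cal U$, the quotient is analytic in $u$ and bounded by $C(1+|c(z)|)$ in the unit disk. So $\|\beta(u)\|_{\ell^2}\le C$. Let $U_n^*$ be the maximum of $|U_n|+|U_n'|+|U_n''|$ on $\cal U$. Cauchy's formula on a contour around $\cal U$ and Eq.~(\ref{filt}) give $\|U_n^*\|_q\le C\|v\|_q$. Comparing coefficients of $z$ we have, for all $u\in\cal U$,
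\begin{equation}
\delta_n+uU_n(u)=c(u)w_n+U_{n-1}(u).
\label{gor}
\end{equation}

Call a sum {\it oscillating} if it has the form $\sum_n\phi(\eta_n)s_n^p\delta_nV_n$. Here $p=1$ or $2$, $\phi$ is bounded and Lipschitz, and $V_n$ is $\delta_n$, $U_n(u_n)$ or $U_n'(u_n)$. We write $\simeq$ for equality up to negligible terms and real parts of oscillating sums. With $a_n=a(\eta_n)$ we have $\epsilon_n=a_n\delta_n+a'(\eta_n)\delta_n^2/2+O(|\delta_n|^3)$. Equation (\ref{e1}) therefore gives
\begin{equation}
\Lambda\simeq\sum_n\big[a_n^2\delta_n^2+2\,\re a_ns_n\delta_n\big].
\label{L1}
\end{equation}

Regard $u$ as a function of $\eta$. Put $h_n(\eta)=a(\eta)u(\eta)U_n(u(\eta))$ and $X_n=a_ns_nU_{n-1}(u_n)$. Equation (\ref{gor}) at $u=u_n$ reads
\[
a_ns_n\delta_n=a_nc(u_n)s_nw_n+X_n-h_n(\eta_n)s_n ,
\]
while Eq.~(\ref{e2}) yields
\begin{align*}
X_{n+1}={}&h_n(\eta_n)s_n+h_n'(\eta_n)\delta_ns_n\\
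&+h_n(\eta_n)a_n\delta_n(1-s_n^2)+O(\delta_n^2U_n^*).
\end{align*}
We eliminate $h_n(\eta_n)s_n$, sum over $n$ and use $X_0=0$. Equation (\ref{L1}) becomes
\[
\Lambda\simeq M-2\,\re X_L+\sum_na_n^2\big[\delta_n^2+2\delta_n\re u_nU_n(u_n)\big],
\]
where $M=2\,\re\sum_na_nc(u_n)s_nw_n$ is a martingale with $\la M\ra=0$ and $\la M^2\ra\le CN$.

Taking the squared modulus of Eq.~(\ref{gor}) shows that the last bracket equals
\[
S(2k_n)w_n^2+2w_n\re\overline{c(u_n)}\,U_{n-1}+|U_{n-1}|^2-|U_n|^2 ,
\]
with $U_{n-1}$ and $U_n$ taken at $u_n$. After multiplication by $a_n^2$, the first two terms sum to $\tau$ plus a quadratic martingale. The last two telescope, leaving a cubic sum and end terms of mean $O(N/L)$. Hence
\begin{equation}
\Lambda\simeq\tau+M-2\,\re X_L .
\label{L2}
\end{equation}

{\it Step 3: oscillating sums are negligible.} Cut the series for $\delta_n$ and $V_n$ at an index $j_0$. By Eq.~(\ref{filt}) and Cauchy's formula, this changes an oscillating sum by at most $\varepsilon(j_0)N$ in mean modulus. Here $\varepsilon(j_0)\to0$ independently of $L$. It thus suffices to treat
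\[
\sum_n\phi(\eta_n)s_n^pJ_n,\qquad J_n=w_{n-i}w_{n-j},
\]
for fixed $0\le i\le j$.

Fix $m>j$ and let $\bar J_n=\la J_n|\F_{n-m}\ra$. The first $m$ terms of the sum are negligible. In the others, by Eq.~(\ref{e2}), $\phi(\eta_n)s_n^p$ differs from the $\F_{n-m}$-measurable quantity $\phi(\eta_{n-m})(u_{n-m}^ms_{n-m})^p$ by at most $C_m\sum_{l=1}^m|\delta_{n-l}|$. Replacing $J_n$ by $\bar J_n$ therefore produces a cubic sum and $m+1$ quadratic martingales, one for each residue of $n$ modulo $m+1$.

If $i<j$, then $\bar J_n=0$. If $i=j$, then $\bar J_n=\la v^2\ra e^{2\bar r_n-2\la\bar r^2\ra}$, where $\bar r_n$ collects the terms of $r_{n-i}$ with $l>m-i$. The Gaussian variable $\bar r_{n+1}-\bar r_n$ has variance at most $C/(m-i)$. Weighting the average with $\bar J_n$ only shifts it by minus this variance. Consequently
\[
\|\bar J_{n+1}-\bar J_n\|_1\le C(m-i)^{-1/2}N/L .
\]
Now $\Psi_n=\phi(\eta_n)s_n^p/(u_n^p-1)$ is bounded, and Eq.~(\ref{e2}) gives $\Psi_{n+1}-\Psi_n=\phi(\eta_n)s_n^p+O(|\delta_n|)$. Summation by parts bounds the mean modulus of $\sum_n\phi(\eta_n)s_n^p\bar J_n$ by $C(m-i)^{-1/2}N+o(N)$. We let $L\to\infty$ and then $m\to\infty$.

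It remains to remove $X_L$ from Eq.~(\ref{L2}). Since $|s_L|^2=1-T\le\Lambda$, we have $\|X_L\|_1\le C(\la\Lambda\ra N/L)^{1/2}$. Averaging Eq.~(\ref{L2}) and using $\la\tau\ra\le CN$ gives $\la\Lambda\ra\le CN$. So $X_L$ is negligible, and
\begin{equation}
\|\Lambda-\tau-M\|_1=o(N).
\label{L3}
\end{equation}

{\it Step 4: size of $\tau$.} We have $\la v_n^2v_m^2\ra=\la v^2\ra^2e^{4\la r_nr_m\ra}$. With Eq.~(\ref{cov}) and $4\lambda^2<1$ this gives $\la\tau^2\ra\le CN^2$.

For a lower bound, split $r_n=r_n^<+r_n^>$ into the terms with $l\le\theta L$ and $l>\theta L$, where $\theta$ is small. Put $x_n=\exp[2r_n^<-2\la(r^<)^2\ra]$. By Eq.~(\ref{cov}) with $L$ replaced by $\theta L$, the average $L^{-1}\sum x_n$ has mean $1$ and variance at most $C\theta$. The variable $r_n^>$ is independent of $x_n$ and has variance at most $C_\theta$.

We also need $\la x_n\eta_n^2\ra\le C$. Write
\begin{equation}
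\eta_n-\eta_{n-\ell}=\sum_{j\ge0}E_jw_{n-1-j},\quad E_j=\sum_{i=0}^{\ell-1}c_{j-i},
\label{E}
\end{equation}
with $c_j=0$ for $j<0$. Parseval's identity and $S(q)\asymp|q|^{1-2H}$ on $[-\pi,\pi]$ give $\sum E_j^2\le C\ell^{2H}$. This settles the case $\lambda=0$. For $c(z)=(1-z)^{1/2-H}$ we have in addition $E_j\asymp(1+j)^{H-1/2}$ when $j<\ell$. Take $\ell=n$ and use $\la r_n^<r_m\ra\le\la r_nr_m\ra$. Then, since $H>2\lambda^2$,
\begin{align*}
\la x_n\eta_n^2\ra&\le CL^{-2H}\sum_jE_j^2\max\Big(1,\frac{L}{1+j}\Big)^{4\lambda^2}\\
&\le C(n/L)^{2H-4\lambda^2}\le C .
\end{align*}

Call $n$ bad if $|r_n^>|>K$ or $|\eta_n|>K$. The bad sites contribute at most $C_\theta/K^2$ to the mean of $L^{-1}\sum x_n$. Every other site contributes at least $c_{\theta,K}x_nN/L$ to $\tau$. By Chebyshev's and Markov's inequalities,
\[
{\rm Prob}\,(\tau<c_{\theta,K}N/2)\le C\theta+C_\theta/K^2 .
\]
Choosing first $\theta$ and then $K$ shows that $N/\tau$ is bounded in probability. In particular $\la\tau\ra\asymp N$.

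Equation (\ref{L3}) now gives the formula for $\la\Lambda\ra$, and with it (i). For $H<1/2$ we have $\|M\|_1\le C\sqrt N=o(N)$, which gives (iii). For $H=1/2$, Eq.~(\ref{L3}) and the bounds on $\la\tau^2\ra$ and $\la M^2\ra$ show that $\Lambda$ is uniformly integrable. As $\la\Lambda\ra\asymp1$, (ii) follows. $\square$

{\it Proof of Eq.~(\ref{hig}).} For exact fBm it is immediate. Otherwise let $r_n^>$ now collect the terms of $r_n$ with $l>\ell$. Its variance is $\vartheta=\lambda^2\ln(L/\ell)+O(1)$. Put $B=e^{r_n^>}$. The covariance of $r_n^>$ with $r_{n-d}$ is $\vartheta+O(1)$ for $1\le d\le\ell$, and at least $\vartheta-\lambda^2\ln(d/\ell)-C$ for $d>\ell$. Gaussian integration gives $\la B\ra=e^{\vartheta/2}$ and
\[
\la v_{n-d}^2/B\ra\le C\la v^2\ra e^{-3\vartheta/2}\max(1,d/\ell)^{2\lambda^2}.
\]
In Eq.~(\ref{E}), $|E_j|\le C\ell j^{H-3/2}$ for $j\ge2\ell$. The Cauchy--Schwarz inequality then yields the upper bound:
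\begin{align*}
\la|\eta_n-\eta_{n-\ell}|\ra^2&\le\la B\ra\sum_jE_j^2\la v_{n-1-j}^2/B\ra\\
&\le Ce^{-\vartheta}(\ell/L)^{2H}.
\end{align*}

For the lower bound put $V=\ell^{-1}\sum_{d=1}^\ell v_{n-d}^2$. Given $g'$, the increment is a centered Gaussian of variance at least $c\ell^{2H}V$, because $H\le1/2$. The same covariances, Eq.~(\ref{cov}) and $4\lambda^2<1$ give
\[
\la V/B\ra\asymp\la v^2\ra e^{-3\vartheta/2},\quad
\la V^2/B^3\ra\le C\la v^2\ra^2e^{-7\vartheta/2}.
\]
By H\"older's inequality,
\[
\la V^{1/2}\ra\ge\frac{\la V/B\ra^{3/2}}{\la V^2/B^3\ra^{1/2}}\ge cL^{-H}e^{-\vartheta/2},
\]
as required. $\square$

{\it Applications.-}
For a layered medium described by Eq.~(\ref{wave}), such as a model of a well log, the quantity to measure is the mean square increment of the stiffness. A measured box dimension can lead to the wrong prediction if the record is intermittent. Equation (\ref{born}) turns a single record into its attenuation in a chosen frequency window, with no statistical hypothesis.

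The sum rule also constrains the design of filters and reflectors of weak contrast. All profiles with the same $Q_2$ have the same ${\cal A}$, up to a relative error $O(\kappa)$. Rearranging the increments can move attenuation between frequencies, but it cannot increase this total to leading order.

Our statements concern transmission. We have not derived the level statistics computed in Ref.~\cite{gc}. Theorem 2 leaves out a window around $\omega^2=2$, and it normalizes the disorder over the ensemble and not sample by sample. Theorem 1 has neither restriction, but it controls only frequency averages.

In summary: a) for any 1d profile of weak contrast, the frequency-averaged attenuation is fixed by the quadratic variation, so the threshold is $\zeta(2)=1$; b) for the Weierstrass curve and fBm this gives $D_c=3/2$; c) intermittency lowers the threshold, to $(3-\lambda^2)/2$ for multifractal random walks and arbitrarily close to $1$ for deterministic cascades; d) in the localized phase of the random walks, $-\ln T$ grows as $L^{1-2H}$ with the explicit amplitude of Eq.~(\ref{tau}).

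\end{document}
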